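\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hD}{\hat{\mathcal{D}}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of Petitjean's criterion for $\Gm$-rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petitjean's criterion uses Altmann-Hausen presentations to decide when the unique fixed point of a hyperbolic $\Gm$-action on a smooth affine variety has a stable neighborhood that embeds equivariantly as an open subset of an affine space. We derive it from one elementary lemma, which reads off from the segmental divisor the semi-invariant rational functions that are regular at the fixed point. Two examples show how birational equivalence must be understood in the statement.
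\end{abstract}

\maketitle

\section*{Introduction}

A variety is \emph{uniformly rational} when it is covered by open sets isomorphic to open subsets of an affine space. The notion comes from a question of Gromov \cite[p.~885]{Gr} and was studied by Bogomolov and B\"ohning \cite{B-B}. Petitjean \cite{P} introduced equivariant versions of it. His main result \cite[Theorem 16]{P} concerns a smooth rational affine variety $X$ with a hyperbolic $\Gm$-action having a unique fixed point. Such a variety is described by a \emph{segmental divisor} $\D$ on a variety $Y$ \cite{A-H}. Let $\hD$ be the part of $\D$ which meets the divisor $E\subset Y$ lying over the fixed point. The criterion says that $X$ is \emph{$\Gm$-rational} exactly when $(Y,\hD)$ can be chosen birationally equivalent to the corresponding pair of an action on $\A^{n}$.

The only earlier proof known to us is the one in \cite{P}. It uses minimal divisors obtained from toric embeddings \cite[Section 11]{A-H}, the localization of polyhedral divisors \cite[Proposition 3.3]{A-H-S}, and the classification of the presentations of a given variety \cite[Corollary 8.12]{A-H}, followed by a study of the contractions which that classification allows. For sufficiency, it assumes without argument that the equivalence is an isomorphism near $E$. The later papers of Liendo and Petitjean treat related questions: the comparison with linear actions in the \'etale topology \cite{L-P1}, and uniform rationality when the quotient has dimension at most one \cite{L-P2}.

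Our proof needs neither minimal divisors nor the classification, and it makes no such assumption. It rests on Lemma \ref{key}: a semi-invariant rational function of weight $m$ is regular at the fixed point if and only if it is a section of $\hD(m)$ near $E$. This condition is unchanged by proper birational pull-back. A birational equivalence therefore gives an equivariant birational map $X\dashrightarrow\A^{n}$ which is regular at the fixed point, as is its inverse. The converse holds because the construction of $(Y,\D)$ is local. Beyond basic algebraic geometry we quote only Smith's theorem. In the proof it serves only to show that the action on $\A^{n}$ also has a unique fixed point, which is left implicit in \cite{P}.

The first section fixes notation and recalls, with proof, the Altmann-Hausen construction. The second proves the criterion. The definition of birational equivalence printed in \cite{P} needs care: we allow $Y$ to be shrunk around $E$, as the proof in \cite{P} does. The third section shows that the criterion is false if this is forbidden, and also if one only compares strict transforms on completions.

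\section{Preliminaries}

Varieties are irreducible and defined over $\CC$. As in \cite{P}, the $\Gm$-actions considered are effective.

\subsection{Equivariantly rational varieties}

\begin{defn}\cite[Definition 4]{P}
A $\Gm$-variety with a unique fixed point $x_{0}$ is \emph{$\Gm$-rational} if some stable open neighborhood of $x_{0}$ is equivariantly isomorphic to a stable open subset of $\A^{n}$, for some $\Gm$-action on $\A^{n}$.
\end{defn}

Smith's theorem states that the fixed locus of a finite $p$-group acting on $\A^{n}$ has the $\ZZ/p$-cohomology of a point (see \cite[Theorem 7.5 and its Corollary]{S}). In particular \emph{the fixed locus of a $\Gm$-action on $\A^{n}$ is nonempty and connected}, since it equals that of $\mu_{p}$ for every large prime $p$.

\subsection{Hyperbolic $\Gm$-actions on normal varieties}

Let $X=\Spec(A)$ be a normal affine $\Gm$-variety with nonempty fixed locus $F$. Write $A=\bigoplus_{m\in\ZZ}A_{m}$, and let $q:X\to Y_{0}=\Spec(A_{0})$ be the quotient. Assume that the action is \emph{hyperbolic}, that is, weights of both signs occur. Then every $A_{m}$ is nonzero. Hence the field $K$ of invariant rational functions is the fraction field of $A_{0}$, and $\CC(X)=K(t)$ for any nonzero semi-invariant rational function $t$ of weight $1$.

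Choose $d>0$ such that $A_{\pm kd}=(A_{\pm d})^{k}$ for all $k\geq1$, and put $I=A_{d}A_{-d}\subset A_{0}$. The functions of nonzero weight cut out $F$, so the ideal $\sum_{m>0}A_{m}A_{-m}$ cuts out $q(F)$. So does $I$, because $(A_{m}A_{-m})^{d}\subset I^{m}$. The \emph{A-H quotient} $Y(X)$ is the normalized blow-up of $Y_{0}$ along $I$.

\begin{defn}
A \emph{segmental divisor} on a normal variety $Y$ is a finite sum $\D=\sum[a_{i},b_{i}]\otimes D_{i}$, with distinct prime divisors $D_{i}$ and rational numbers $a_{i}\leq b_{i}$. For $m\in\ZZ$ put $\D(m)=\sum\min(ma_{i},mb_{i})D_{i}$. It is a \emph{ps-divisor} if every $\D(m)$ is $\QQ$-Cartier, semi-ample and big. Here \emph{big} means that a positive multiple is linearly equivalent to an effective divisor with affine complement.

A \emph{presentation} of $X$ is a ps-divisor $\D$ on a normal variety $Y$, projective over an affine variety, with an equivariant isomorphism
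\[
X\simeq\mathbb{S}(Y,\D):=\Spec\bigoplus_{m\in\ZZ}\Gamma(Y,\OO_{Y}(\D(m))).
\]
\end{defn}

A presentation comes with a projective morphism $\pi:Y\to Y_{0}$, which is birational since $\D(0)=0$ is big. Thus $\CC(Y)=K$ and, for some $t$ as above,
\begin{equation}\label{sections}
ht^{m}\in A\iff\dv(h)+\D(m)\geq0\qquad(h\in K^{*},\ m\in\ZZ).
\end{equation}
For $d$ sufficiently divisible, semi-ampleness gives
\begin{equation}\label{generated}
\OO_{Y}(\D(\pm d))=A_{\pm d}\,t^{\mp d}\cdot\OO_{Y}.
\end{equation}
The product of these two sheaves is $I\OO_{Y}$. Hence
\begin{equation}\label{E}
E:=\pi^{-1}(q(F))\quad\text{is the support of}\quad-\D(1)-\D(-1)=\sum(b_{i}-a_{i})D_{i}.
\end{equation}
For $Y=Y(X)$, this is the exceptional divisor of the blow-up.

The existence of presentations is due to Altmann and Hausen \cite[Theorem 3.4]{A-H}; see \cite{F-Z} for surfaces. We recall the construction for completeness.

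\begin{prop}\label{existence}
For every $t$, formula \eqref{generated} defines a ps-divisor $\D_{t}$ on $Y=Y(X)$ satisfying \eqref{sections}. The pair $(Y,\D_{t})$ does not depend on $d$. Replacing $A$ by $A_{f}$, with $0\neq f\in A_{0}$, restricts this pair to $Y_{f}=\{f\neq0\}$.
\end{prop}

\begin{proof}
The product of the two sheaves $A_{\pm d}t^{\mp d}\OO_{Y}$ is the invertible ideal $I\OO_{Y}$. So they are invertible, and they define semi-ample $\QQ$-Cartier divisors $\D_{t}(\pm1)$ with sum $\leq0$, hence a segmental divisor. For bigness, add $\dv(g)$, with $0\neq g\in I$, to any effective divisor linearly equivalent to $\D_{t}(md)$, and note that $Y_{g}$ is affine.

For $a=ht^{m}$, the right side of \eqref{sections} says that $a^{d}\in A_{md}\OO_{Y,y}$ for all scheme points $y\in Y$. This holds if $a\in A$. Conversely, it puts $a$ in every valuation ring of $\CC(X)$ containing $A$, because such a ring contains some $\OO_{Y,y}$ by properness of $\pi$. Then $a\in A$ by normality.

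Replacing $d$ by $kd$ only raises $I$ and the two sheaves to the power $k$. Their formation commutes with inverting $f$.
\end{proof}

\section{The algebro-combinatorial criterion for $\Gm$-rationality}

Given a presentation $(Y,\D)$, let $\hD$ be the sum of the terms $[a_{i},b_{i}]\otimes D_{i}$ such that $D_{i}$ meets $E$. Thus $\hD=\D$ near $E$. The objects attached to a second $\Gm$-variety are written with primes.

The \emph{polyhedral pull-back} of a segmental divisor with $\QQ$-Cartier evaluations by a dominant morphism $\varphi$ is defined by $(\varphi^{*}\D)(m)=\varphi^{*}(\D(m))$. It equals $\sum[a_{i},b_{i}]\otimes\varphi^{*}D_{i}$ whenever the $\varphi^{*}D_{i}$ are defined.

\begin{defn}\label{equivalence}
i) A \emph{model} of $Y$ is a normal variety $V$ which has an open neighborhood of $E$ in common with $Y$, and in which $E$ is closed. We carry $\hD$ to $V$ by taking closures of its components.

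ii) The pairs $(Y,\hD)$ and $(Y',\hD')$ are \emph{birationally equivalent} if there are a variety $Z$ and proper birational morphisms $\varphi:Z\to V$ and $\varphi':Z\to V'$ to models of $Y$ and $Y'$, such that $\varphi^{*}\hD$ and $\varphi'^{*}\hD'$ are defined and equal. After normalizing, we always take $Z$ normal.
\end{defn}

The case $V=Y$, $V'=Y'$ is \cite[Definition 14]{P} read literally. The proof in \cite{P} also counts an isomorphism between open neighborhoods of $E$ and $E'$ as an equivalence, and this is unavoidable (Example \ref{shrink}). Definition \ref{equivalence} covers both cases, as well as normal completions when the fixed points are unique. We prove sufficiency for all models, and necessity in the strong form of an isomorphism near $E$. The variant with strict transforms is treated in Remark \ref{strict}.

\begin{lem}\label{key}
Let $(Y,\D)$ be a presentation of $X$, let $h\in K^{*}$ and let $m\in\ZZ$. The following are equivalent:

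i) $ht^{m}$ is regular at every point of $F$.

ii) $ht^{m}\in A_{f}$ for some $f\in A_{0}$ equal to $1$ on $F$.

iii) $\dv(h)+\hD(m)$ is effective near $E$.
\end{lem}

\begin{proof}
Assume i). The ideal $\{a\in A\mid aht^{m}\in A\}$ has no zero on $F$, so it contains a function equal to $1$ on $F$. This ideal is graded, and functions of nonzero weight vanish on $F$. The component $f$ of weight zero of that function therefore gives ii).

Clearly ii) implies i). It implies iii) by \eqref{sections}, since $E\subset Y_{f}$.

Assume iii). The support $N$ of the negative part of $\dv(h)+\D(m)$ misses $E$. As $\pi$ is proper, $\pi(N)$ is closed and disjoint from $q(F)$. Choose $f\in A_{0}$ equal to $0$ on $\pi(N)$ and to $1$ on $q(F)$. Then $\dv(f^{k}h)+\D(m)\geq0$ for large $k$, which gives ii).
\end{proof}

The last step is the usual clearing of poles, as in the proof of \cite[Proposition 3.3]{A-H-S}. The use of principal invariant neighborhoods in the second half of the next proof follows \cite{P}.

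\begin{thm}[Petitjean]\label{main}
Let $X$ be a normal affine variety of dimension $n$, for instance a smooth rational one, with a hyperbolic $\Gm$-action having a unique fixed point $x_{0}$. The following are equivalent:

1) $X$ is $\Gm$-rational.

2) There are a presentation $(Y,\D)$ of $X$ and a presentation $(Y',\D')$ of a hyperbolic $\Gm$-action on $\A^{n}$ such that $(Y,\hD)$ and $(Y',\hD')$ are birationally equivalent.

When they hold, one can take $Y=Y(X)$ and $Y'=Y(\A^{n})$, with the equivalence given by an isomorphism between open neighborhoods of $E$ and $E'$.
\end{thm}

\begin{proof}
Assume 2), and identify $K=\CC(Z)=K'$. By \eqref{E}, the pull-back of the effective divisor $-\hD(1)-\hD(-1)$ has support $\varphi^{-1}(E)$. Since $\varphi^{*}\hD=\varphi'^{*}\hD'$, we get
\[
\varphi^{-1}(E)=\varphi'^{-1}(E').
\]
A $\QQ$-Cartier divisor on $V$ is effective near $E$ if and only if its pull-back is effective near $\varphi^{-1}(E)$. Indeed, pull-back preserves effectivity, while a negative component meeting $E$ has a strict transform with the same coefficient, which meets $\varphi^{-1}(E)$ by properness. The same applies to $V'$. So condition iii) of Lemma \ref{key} for $Y$ and for $Y'$ is one and the same condition on $Z$, and for all $h$ and $m$,
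\begin{equation}\label{same}
ht^{m}\text{ is regular at }x_{0}\iff ht'^{m}\text{ is regular along }F'.
\end{equation}
Let $\psi:X\dashrightarrow\A^{n}$ be the equivariant birational map given by the $K$-isomorphism $K(t')\to K(t)$, $t'\mapsto t$. Both coordinate rings are generated by semi-invariants. So by \eqref{same}, $\psi$ is defined at $x_{0}$, and $\psi^{-1}$ is defined along $F'$, which contains $\psi(x_{0})$ by equivariance. The points $x$ such that $\psi$ is defined at $x$ and $\psi^{-1}$ at $\psi(x)$ thus form a stable open neighborhood of $x_{0}$, on which $\psi$ is an open embedding. This proves 1).

Assume 1), and identify a stable open neighborhood of $x_{0}$ with a stable open subset of $\A^{n}=\Spec(A')$. Then $x_{0}$ is isolated in the connected set $F'$, so $F'=\{x_{0}\}$. The implication i)$\Rightarrow$ii) of Lemma \ref{key} used only the grading. Applied to homogeneous generators of $A'$ and of $A$, it gives
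\[
A'\subset A_{f}\qquad\text{and}\qquad A\subset A'_{f'},
\]
with $f\in A_{0}$ and $f'\in A'_{0}$ equal to $1$ at $x_{0}$. In particular the action on $\A^{n}$ is hyperbolic, and $A[1/f,1/f']=A'[1/f,1/f']$. For large $k$ we have $g=f^{k}f'\in fA_{0}$ and $g'=f'^{k}f\in f'A'_{0}$, and this equality reads $A_{g}=A'_{g'}$.

Apply Proposition \ref{existence} to $X$ and to $\A^{n}$ with the same $t$. The two presentations restrict to the same pair on $Y_{g}=Y'_{g'}$. This open set contains $E$ and $E'$, which coincide by \eqref{E}. Removing from it the components of the divisor which miss $E$ leaves a common open neighborhood $V=V'=Z$ of $E=E'$ on which $\hD=\D=\D'=\hD'$. This proves 2) and the last assertion.
\end{proof}

\begin{rem}
Neither implication changes the action on $\A^{n}$. Requiring it to be linear thus gives the same criterion for $\Gm$-linear rationality in the sense of \cite{P}.
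\end{rem}

\begin{rem}\label{strict}
For ordinary divisors, \cite[Definition 14]{P} compares strict transforms. The theorem also holds if $\hD$ and $\hD'$ are compared in this way, where $Y$ and $Y'$ are the A-H quotients and $V\subseteq Y$, $V'\subseteq Y'$ are open. Necessity is already proved, so we only need to recover \eqref{same}.

By \eqref{E}, $E$ and $E'$ have the same strict transform. Since $\Gamma(V,\OO)=\Gamma(Z,\OO)=\Gamma(V',\OO)$, the elements of $I'$ are regular on $V$ and vanish on $E$. They cut out $E'$ in $V'$, so $\varphi^{-1}(E)\subset\varphi'^{-1}(E')$, and equality follows by symmetry. Hence the ring $R\subset K$ of functions regular near $E$ is also the ring of those regular near $E'$. By Lemma \ref{key}, $R$ is the localization of $A_{0}$ at the functions equal to $1$ on $F$. As $\pi$ is an isomorphism outside $E$, the prime divisors of $Y$ meeting $E$, viewed as valuations of $K$, are those given by the components of $E$ and by the height one primes of $R$. The same holds on $Y'$. So condition iii) of Lemma \ref{key} involves the same valuations and the same coefficients on both sides, and \eqref{same} follows.
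\end{rem}

\section{Examples concerning birational equivalence}

These examples are not used in the proof. They exclude two other readings of the criterion. First, necessity fails if only the models $V=Y$ and $V'=Y'$ are allowed.

\begin{example}\label{shrink}
The surface $X=\{xy\neq1\}\subset\A^{2}$, with weights $(1,-1)$, is $\Gm$-rational. Proper birational morphisms $Z\to Y$ and $Z\to Y'$ would give $A_{0}\simeq\Gamma(Z,\OO_{Z})\simeq A'_{0}$. This is impossible: $1-xy$ is a nonconstant unit of $A_{0}$, whereas $A'_{0}$ lies in a polynomial ring.
\end{example}

Second, sufficiency fails if one asks only for a birational map $Y\dashrightarrow Y'$ matching the components of $\hD$ and $\hD'$ with their coefficients, that is, for equal strict transforms over completions.

\begin{example}
Give $(u,v,y,z,w)$ the weights $(2,2,-2,1,1)$ and let
\[
X=\{zw=u+yv^{2}+y^{2}u^{3}\}\subset\A^{5}.
\]
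This fourfold is smooth, and its only fixed point is the origin. With $w'=u/z$, the functions $(v,y,z,w')$ define an equivariant birational map from $X$ to $\A^{4}$ with weights $(2,-2,1,1)$. Put
\[
a=yu,\quad b=yv,\quad c=yz^{2},\quad e=yw^{2},\quad e'=yw'^{2},\quad r=a+b^{2}+a^{3}.
\]
Since $yzw=r$ and $yzw'=a$, the quotients are the hypersurfaces $Y_{0}=\{ce=r^{2}\}$ and $Y'_{0}=\{ce'=a^{2}\}$, in the coordinates $(a,b,c,e)$ and $(a,b,c,e')$, and $K=\CC(a,b,c)$.

In both cases we can take $d=2$; then $A_{-2}=yA_{0}$ and $I$ is the ideal of the origin. Both tangent cones are integral quadrics on which $a,b,c$ are algebraically independent. So $E$ and $E'$ are prime, they are cut out by $I$ and $I'$ with multiplicity one, and they define the same valuation of $K$, namely the order at the origin on $\CC[a,b,c]$. For $t=uw/v$, Proposition \ref{existence} gives
\[
\D=\{\tfrac12\}\dv_{Y}(g)+[-\tfrac12,0]E,\qquad
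\D'=\{\tfrac12\}\dv_{Y'}(g)+[-\tfrac12,0]E',
\]
where
\[
g=yt^{2}=\frac{ea^{2}}{b^{2}}=\frac{e'r^{2}}{b^{2}}=\frac{a^{2}r^{2}}{b^{2}c}.
\]
The two quotients share the open set $W=\Spec\CC[a,b,c^{\pm1}]$. Its complements are the prime divisors $\{c=r=0\}\subset Y_{0}$ and $\{c=a=0\}\subset Y'_{0}$, and $g$ has order zero along each. Apart from $E$ and $E'$, the components of both divisors are therefore the closures of the surfaces $\{a=0\}$, $\{b=0\}$ and $\{r=0\}$ of $W$, with the same coefficients. Each of these surfaces contains the curve $\{a=b=0\}$ of $W$, whose closure passes through the origin in both quotients. So $\hD=\D$ and $\hD'=\D'$, and the birational map $Y\dashrightarrow Y'$ matches them term by term.

However, $X$ is not $\Gm$-rational. Its $\mu_{2}$-fixed locus is the irreducible surface $X\cap\{z=w=0\}$, which contains the origin and dominates the elliptic curve $\{r=0\}$ through $(a,b)$. If $X$ were $\Gm$-rational, this surface would share a nonempty open set with the fixed locus $\Sigma$ of an involution of $\A^{4}$. Now $\Sigma$ is smooth, and by Smith's theorem it is connected with $H^{1}(\Sigma,\QQ)=0$. A smooth completion of $\Sigma$ then has first Betti number zero, so it cannot dominate an elliptic curve.
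\end{example}

\end{document}
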